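\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title{Interlacing and the faces of the cone\\of sums of even powers of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a positive even integer, and let $W_{n,k}$ be the cone of sums of $k$-th powers of real binary forms of degree $n$. Its dual is the cone of positive semidefinite Hankel tensors of order $k$ and dimension $n+1$. We prove that such a tensor has finitely many real projective zeros, and that these zeros, viewed as binary forms, have simple real roots and interlace pairwise. The only exceptions are the positive combinations of fewer than $n$ point evaluations. Hence every face of $W_{n,k}$ is either a copy of some $W_{m,k}$ or a polyhedral cone generated by powers of interlacing forms. For $k\ge4$, we also determine all two-dimensional faces, and we show that every sum of $k$-th powers is a sum of $k$-th powers of pairwise interlacing forms.
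\end{abstract}
\maketitle

\section{Introduction}

A real binary form is a sum of squares exactly when it is nonnegative. Sums of higher even powers are much more restricted. For example, $x^4+cx^2y^2+y^4$ is a sum of fourth powers only for $0\le c\le6$. Sums of even powers of rational functions were characterized by Becker \cite{Be79}. For polynomials the situation is far less clear; see Choi, Lam, Prestel, and Reznick \cite{CLPR96}.

In what follows, $k$ is a positive even integer and $V_n$ is the space of real binary forms of degree $n$. Put
\[
 W_{n,k}=\Bigl\{\sum_i f_i^k : f_i\in V_n\Bigr\}\subset V_{kn}.
\]
This is a closed convex cone. We call a linear functional $L$ on $V_{kn}$ \emph{positive} if $L(f^k)\ge0$ for all $f\in V_n$, and we write
\[
 Z(L)=\{f\in V_n: L(f^k)=0\}.
\]
Describing the exposed faces of $W_{n,k}$ amounts to describing these zero sets. If $f=\sum a_ix^iy^{n-i}$ and $h_j=L(x^jy^{kn-j})$, then
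\[
 L(f^k)=\sum_{i_1,\ldots,i_k}h_{i_1+\cdots+i_k}\,a_{i_1}\cdots a_{i_k}.
\]
So positive functionals are the positive semidefinite Hankel tensors of Qi \cite{Qi15}.

The cases $k=2$ and $n=1$ belong to classical moment theory \cite{KS53,KN77,Re92}. The general cones were studied by Reznick \cite{Re11}, who examined the first nonclassical case $(n,k)=(2,4)$ in detail. Kowalczyk and Vill \cite{KV23} then determined the facial structure of $W_{2,4}$. To our knowledge, the structure of the faces has remained open for every other pair with $n\ge2$ and $k\ge4$. One difficulty is that $f\mapsto L(f^k)$ need not be convex, and $L$ need not come from a measure. Consequently the sign-counting arguments that give interlacing in $L^p$ approximation \cite{PZ79} do not apply.

We show that interlacing governs the zeros nevertheless, for all $n$ and $k$. A nonzero form is \emph{real-rooted} if it is a product of real linear forms and a constant. Two real-rooted forms of degree $n$ \emph{interlace} if their roots, in an affine coordinate in which all of them are finite, satisfy
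\[
 r_1\le s_1\le r_2\le s_2\le\cdots\le r_n\le s_n,
\]
possibly after exchanging the two forms. We call $L$ \emph{elementary} if
\[
 L(F)=\sum_{j=1}^d c_jF(p_j),\qquad 0\le d\le n-1,
\]
where $c_j>0$ and the $p_j\in\R^2\setminus\{0\}$ are pairwise nonproportional.

\begin{thm}\label{thm:main}
Let $n\ge1$, and let $L$ be a positive functional on $V_{kn}$ which is not elementary. Then $Z(L)$ is finite up to scaling. Every nonzero form in $Z(L)$ has $n$ distinct real roots, and any two such forms interlace.
\end{thm}

Elementary functionals have to be excluded. Their zero set is the linear space $hV_{n-d}$, where $h\in V_d$ is a nonzero form vanishing at the $p_j$.

\begin{cor}\label{cor:faces}
Every nonzero face of $W_{n,k}$ is of one of the following types:
\begin{enumerate}
\item $h^kW_{m,k}$, where $0\le m\le n$ and $h\in V_{n-m}$ is real-rooted;
\item the cone generated by the $k$-th powers of finitely many pairwise interlacing forms.
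\end{enumerate}
Every cone of type \textup{(1)} is a face. Every proper face containing a positive definite form is of type \textup{(2)}.
\end{cor}

For two forms, interlacing is the only restriction.

\begin{thm}\label{thm:two}
Let $k\ge4$, and let $f,g\in V_n$ be linearly independent. The following are equivalent:
\begin{enumerate}
\item $f$ and $g$ are real-rooted and interlace;
\item whenever $f^k+g^k=\sum u_i^k$ with $u_i\in V_n$, each $u_i$ is a scalar multiple of $f$ or of $g$;
\item $f^k$ and $g^k$ generate a face of $W_{n,k}$.
\end{enumerate}
\end{thm}

Karlin and Shapley \cite{KS53} represented positive polynomials by two squares with interlacing roots. Our next result extends this to every even exponent.

\begin{thm}\label{thm:rep}
Let $k\ge4$. Every element of $W_{n,k}$ is a sum of at most $kn+1$ $k$-th powers of pairwise interlacing real-rooted forms.
\end{thm}

These results stop short of a complete list of faces: we do not decide which interlacing families of three or more forms generate one. Nor do we settle whether positivity of a Hankel tensor can be tested in polynomial time, a question discussed in \cite{CQW16}.

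Theorem~\ref{thm:main} comes from a monotonicity statement. For $\theta\in\R$, set
\[
 p_\theta=(\sin\theta,\cos\theta),\qquad \ell_\theta=x\cos\theta-y\sin\theta,
\]
so that $\ell_\theta(p_\theta)=0$. Given $L$, call $v\in V_{n-1}$ \emph{$\theta$-minimal} if it minimizes
\begin{equation}\label{eq:quotient}
 \frac{L(\ell_\theta^kv^k)}{v(p_\theta)^k}
\end{equation}
among the forms with $v(p_\theta)\ne0$.

\begin{prop}\label{prop:monotone}
Let $n\ge2$, and let $L$ be a positive functional on $V_{kn}$ which is not elementary. For each $\theta$, there is a $\theta$-minimal form. Every such form $v$ has $n-1$ distinct real roots, which we write as $p_{\rho_j(\theta,v)}$ with
\[
 \theta<\rho_1(\theta,v)<\cdots<\rho_{n-1}(\theta,v)<\theta+\pi.
\]
If $\theta<\theta'$, $v$ is $\theta$-minimal, and $w$ is $\theta'$-minimal, then
\[
 \rho_j(\theta,v)\le\rho_j(\theta',w)\qquad(1\le j\le n-1).
\]
\end{prop}

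In words, we prescribe one root and optimize the others. As the prescribed root travels around the projective line, all the others travel in the same direction. This family passes through every zero of $L$, which forces the zeros to interlace.

The family is modelled on the canonical representations of Markov and Krein \cite{KN77}, but here the minimizer may jump. Between jumps we use the classical Euler--Poisson--Darboux equations, which make the relevant Hessian diagonal; this effect is familiar from Whitham theory \cite{KKS15}. At a jump we combine induction on $n$ with an identity among $k$-th powers. The comparison of nearby minimizers follows the usual argument for parametric submodular minimization \cite{To78}.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:warmup} illustrates the mechanism for quadratic forms. Section~\ref{sec:prelim} collects basic facts and proves all of Theorem~\ref{thm:main} except interlacing. Section~\ref{sec:monotone} derives Proposition~\ref{prop:monotone} in degree $n$ from Theorem~\ref{thm:main} in degree $n-1$, and Section~\ref{sec:main} closes the induction. Theorems~\ref{thm:two} and~\ref{thm:rep} are proved in Section~\ref{sec:applications}.

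\section{A warm-up: powers of quadratic forms}\label{sec:warmup}

By setting $y=1$, we freely identify $V_n$ with the real polynomials in $x$ of degree at most $n$. For $n=2$, a single identity rules out a pair of zeros with nested roots.

\begin{prop}
Let $a<a'<b<b'$. If $L$ is a positive functional on $V_{2k}$ and $Z(L)$ contains both $(x-a)(x-b')$ and $(x-a')(x-b)$, then $L=0$.
\end{prop}

\begin{proof}
For $r<s$, put
\[
 \Phi(r,s)=\frac{(x-r)^k(x-s)^k}{(s-r)^k}.
\]
Differentiation gives $\partial_r\partial_s\Phi=-k(k+1)\Phi/(s-r)^2$. Integrating over $[a,a']\times[b,b']$, we get
\[
 \Phi(a,b')+\Phi(a',b)=\Phi(a,b)+\Phi(a',b')
 +k(k+1)\int_a^{a'}\!\!\int_b^{b'}\frac{\Phi(r,s)}{(s-r)^2}\,ds\,dr.
\]
The functional $L$ vanishes on the left side and is nonnegative on every $\Phi(r,s)$. Hence the polynomial $L\bigl((x-r)^k(x-s)^k\bigr)$ in $r,s$ vanishes on a rectangle, and so identically. The powers $(x-r)^{2k}$ span $V_{2k}$, so $L=0$.
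\end{proof}

In higher degree, different pairs of roots call for different normalizing factors $(s-r)^k$. The quotient~\eqref{eq:quotient} avoids this conflict by keeping only the factors that involve one distinguished root.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interlacing and sums of powers}\label{subsec:basic}

By the Hermite--Kakeya--Obreschkoff theorem \cite[Section 6.3]{RS02}, two nonzero forms of the same degree are real-rooted and interlace if and only if every nonzero real linear combination of them is real-rooted. It follows that interlacing does not depend on coordinates and is preserved under nonzero limits. It is also unaffected by inserting or removing a common real-rooted factor.

By Carath\'eodory's theorem, a representation $F=\sum f_i^k$ in $W_{n,k}$ can be reduced to at most $kn+1$ terms by rescaling and discarding some of the $f_i$. Since $f_i^k\le F$ pointwise, the $f_i$ are bounded in terms of $F$. This shows that $W_{n,k}$ is closed. The same inequality shows that, for real-rooted $h$,
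\begin{equation}\label{eq:divide}
 h^k\mid\sum_i f_i^k\quad\Longrightarrow\quad h\mid f_i\ \text{ for all }i.
\end{equation}
Finally, $W_{n,k}$ has nonempty interior, because the $kn$-th powers of linear forms span $V_{kn}$.

\begin{lem}\label{lem:definite}
Let $L$ be positive, and suppose that $qg\in Z(L)$, where $q$ is a definite quadratic form. Then $\ell^2g\in Z(L)$ for every linear form $\ell$.
\end{lem}

\begin{proof}
We may assume that $q=x^2+y^2$. Rotation invariance gives $q^k=c\int_0^\pi\ell_\theta^{2k}\,d\theta$ with $c>0$. Thus the continuous nonnegative function $\theta\mapsto L\bigl((\ell_\theta^2g)^k\bigr)$ has integral zero.
\end{proof}

\subsection{A sign lemma}

We write $[z^m]P$ for the coefficient of $z^m$ in $P$.

\begin{lem}\label{lem:sign}
Let $\mu\ge2$ and $0<m<k\mu$. As $v$ ranges over the real polynomials of degree at most $\mu$, the coefficient $[z^m]v^k$ takes both positive and negative values.
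\end{lem}

\begin{proof}
Write $m=ke+b$ with $0\le e\le\mu-2$ and $0<b<2k$. Taking $v=z^eq$, it suffices to treat $[z^b]q^k$ with $\deg q\le2$. By reversing the coefficients of $q$, we may assume that $b\le k$.

Put $P=(1+sz-z^2)^k$ and $c_j(s)=[z^j]P$. From $(1+sz-z^2)P'=k(s-2z)P$ we obtain
\[
 (j+1)c_{j+1}=(k-j)s\,c_j-(2k-j+1)c_{j-1},\qquad c_0=1,\quad c_{-1}=0.
\]
The three integer coefficients are positive for $0\le j<k$. This is the recurrence of a finite system of orthogonal polynomials, so $c_b$ has $b\ge1$ simple real zeros. In particular, it changes sign.
\end{proof}

\subsection{Zeros of a positive functional}

\begin{lem}\label{lem:elementary}
Let $L$ be positive. If $hV_1\subset Z(L)$ for some nonzero $h\in V_{n-1}$, then $L$ is elementary.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:definite}, we may assume that $h$ is real-rooted. Choose coordinates in which its roots are finite. Since $L$ vanishes on $h^kV_k$, it is a sum of functionals $L_r$ indexed by the roots of $h$. If $r$ has multiplicity $\mu$, then $L_r$ is a combination of the Taylor coefficients at $r$ of order less than $k\mu$.

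Suppose that $L_r\ne0$. Let $m$ be the highest order occurring in it, and let $c\ne0$ be the corresponding coefficient. Write $h=(x-r)^\mu h_1$. For $\deg v\le\mu+1$ and $\varepsilon>0$, set
\[
 f_\varepsilon=h_1(x)\,v\Bigl(\frac{x-r}{\varepsilon}\Bigr)\in V_n.
\]
The functionals attached to the other roots vanish on $f_\varepsilon^k$. Therefore
\[
 0\le\lim_{\varepsilon\to0}\varepsilon^mL(f_\varepsilon^k)=c\,h_1(r)^k\,[z^m]v^k.
\]
Lemma~\ref{lem:sign}, with $\mu+1$ in place of $\mu$, forces $m=0$. Then $c>0$, and $L$ is elementary.
\end{proof}

\begin{lem}\label{lem:finite}
Let $L$ be positive and not elementary. Then every nonzero $f\in Z(L)$ has $n$ distinct real roots, and $Z(L)$ is finite up to scaling.
\end{lem}

\begin{proof}
If the first assertion fails, then by Lemma~\ref{lem:definite} some nonzero $f\in Z(L)$ has a real root $r$ of multiplicity $\mu\ge2$. We may assume that $r$ is finite. Put
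\[
 \lambda_i=L\bigl(f^k(x-r)^{-i}\bigr)\qquad(0\le i\le k\mu),
\]
so that $\lambda_0=0$. For $\deg v\le\mu$ and $\varepsilon>0$, we have
\[
 0\le L\Bigl(f^k\,v\Bigl(\frac{\varepsilon}{x-r}\Bigr)^k\Bigr)=\sum_i\lambda_i\varepsilon^i\,[z^i]v^k.
\]
Letting $\varepsilon\to0$ and applying Lemma~\ref{lem:sign} to the first nonzero $\lambda_i$, we see that $\lambda_i=0$ for all $i<k\mu$. In particular, $\lambda_0=\cdots=\lambda_k=0$. Thus $L$ vanishes on $h^kV_k$ for $h=f/(x-r)$, contrary to Lemma~\ref{lem:elementary}.

For the second assertion, fix a nonzero $f\in Z(L)$ and coordinates in which its roots $r_1,\ldots,r_n$ are finite. The forms
\[
 f_t=f\cdot\Bigl(1+\sum_{j=1}^n\frac{t_j}{x-r_j}\Bigr),\qquad t\in\R^n,
\]
give an affine chart of the projective space of $V_n$ centered at $f$. Put $\lambda_{ji}=L\bigl(f^k(x-r_j)^{-i}\bigr)$. On the $j$-th coordinate axis,
\[
 L(f_t^k)=\sum_{i=1}^k\binom ki\lambda_{ji}t_j^i.
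\]
This polynomial is nonnegative, and it is nonzero by Lemma~\ref{lem:elementary}. So its lowest term is $c_jt_j^{m_j}$, with $c_j>0$ and $m_j$ even.

In the partial fraction expansion of $(f_t/f)^k$, the constant term is $1$ and the coefficient of $(x-r_j)^{-i}$ is $t_j^i\bigl(\binom ki+O(|t|)\bigr)$. Hence
\[
 L(f_t^k)=\sum_{j=1}^nt_j^{m_j}\bigl(c_j+O(|t|)\bigr),
\]
which is positive for small $t\ne0$. Every projective zero is therefore isolated, and finiteness follows from compactness.
\end{proof}

\section{Proof of Proposition~\ref{prop:monotone}}\label{sec:monotone}

\subsection{Two identities}

Let $L$ be any linear functional on $V_{kn}$, and put
\begin{equation}\label{eq:E}
 E(r_0,\ldots,r_{n-1})=L\Bigl(\prod_{j=0}^{n-1}(x-r_j)^k\Bigr).
\end{equation}
We denote its partial derivatives by subscripts. The partial fraction expansion of $1/\bigl((x-r_i)(x-r_j)\bigr)$ gives the Euler--Poisson--Darboux equations
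\begin{equation}\label{eq:EPD}
 (r_i-r_j)E_{ij}=-k(E_i-E_j)\qquad(i\ne j).
\end{equation}
The second identity, which appears in the next proof, compares two interlacing zeros.

\begin{lem}\label{lem:sweep}
Let $\Lambda$ be a positive functional on $V_{km}$ which is not elementary, and let $a\in\R$. Suppose that
\[
 v=\prod_{j=1}^m\bigl(1+\xi_j(x-a)\bigr),\qquad w=\prod_{j=1}^m\bigl(1+\eta_j(x-a)\bigr)
\]
are distinct elements of $Z(\Lambda)$, where $\xi_1\le\eta_1\le\xi_2\le\cdots\le\xi_m\le\eta_m$. Then
\[
 \Lambda\Bigl(\frac{w^k-v^k}{x-a}\Bigr)>0.
\]
\end{lem}

\begin{proof}
Write $z=x-a$. We pass from $v$ to $w$ by moving one root at a time. Set
\[
 F_j(t)=(1+tz)^k\prod_{i<j}(1+\eta_iz)^k\prod_{i>j}(1+\xi_iz)^k.
\]
Put $G_0=v^k$ and $G_j=F_j(\eta_j)$. Then $F_j(\xi_j)=G_{j-1}$ and $G_m=w^k$. The relation $(1+tz)F_j'(t)=kzF_j(t)$ can be written as $F_j'/z=kF_j-tF_j'$. Integrating by parts, we obtain
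\[
 \frac{G_j-G_{j-1}}{z}=(k+1)\int_{\xi_j}^{\eta_j}F_j(t)\,dt+\xi_jG_{j-1}-\eta_jG_j.
\]
Summation over $j$ yields
\[
 \frac{w^k-v^k}{z}=\xi_1v^k-\eta_mw^k+\sum_{j=1}^{m-1}(\xi_{j+1}-\eta_j)G_j
 +(k+1)\sum_{j=1}^m\int_{\xi_j}^{\eta_j}F_j(t)\,dt.
\]
Now apply $\Lambda$. The first two terms vanish, and the others are nonnegative. Since $v\ne w$, we have $\xi_j<\eta_j$ for some $j$. The corresponding integral is positive, because $Z(\Lambda)$ is finite up to scaling by Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Motion of the minimal forms}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}, assuming Theorem~\ref{thm:main} in degree $n-1$]
By Lemma~\ref{lem:finite}, no nonzero element of $Z(L)$ has a double root. Hence
\begin{equation}\label{eq:nodouble}
 v\ne0,\quad v(p_\theta)=0\quad\Longrightarrow\quad L(\ell_\theta^kv^k)>0.
\end{equation}

\begin{claim}\label{claim:compact}
For every $\theta$, there is a $\theta$-minimal form. If $\theta_i\to\theta$, each $v_i$ is $\theta_i$-minimal, and $v_i\to v\ne0$, then $v$ is $\theta$-minimal.
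\end{claim}

\begin{poc}
Suppose that $\theta_i\to\theta$, $v_i\to v\ne0$, and $L(\ell_{\theta_i}^kv_i^k)\le Cv_i(p_{\theta_i})^k$ for a constant $C$. Then $v(p_\theta)\ne0$ by~\eqref{eq:nodouble}, so the quotients~\eqref{eq:quotient} converge to the quotient of $v$. For the first assertion, apply this to a convergent minimizing sequence of norm one. For the second, compare $v_i$ with any fixed form that does not vanish at $p_\theta$, and pass to the limit.
\end{poc}

\begin{claim}\label{claim:chain}
For fixed $\theta$, there are finitely many $\theta$-minimal forms up to scaling. They have $n-1$ distinct real roots and interlace pairwise.
\end{claim}

\begin{poc}
Let $M$ be the minimum of~\eqref{eq:quotient}. Define a positive functional on $V_{k(n-1)}$ by
\begin{equation}\label{eq:Lambda}
 \Lambda(G)=L(\ell_\theta^kG)-M\,G(p_\theta).
\end{equation}
By~\eqref{eq:nodouble}, the nonzero elements of $Z(\Lambda)$ are exactly the $\theta$-minimal forms, and none of them vanishes at $p_\theta$. So $Z(\Lambda)$ contains no two-dimensional subspace, and $\Lambda$ is not elementary. Now apply Theorem~\ref{thm:main} in degree $n-1$.
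\end{poc}

The numbers $\rho_j(\theta,v)$ are thus well defined. For nonproportional $\theta$-minimal forms, write $v\prec w$ if $\rho_j(\theta,v)\le\rho_j(\theta,w)$ for all $j$. By Claim~\ref{claim:chain}, this orders the $\theta$-minimal forms totally, up to scaling. Let $v_\theta^-$ be the least and $v_\theta^+$ the greatest.

The next two claims are local. After a rotation, we may use the coordinate $a=\tan\theta$ and assume that any given finite set of points avoids infinity. In this coordinate, the minimal forms are the minimizers of
\[
 Q(a,v)=\frac{L\bigl((x-a)^kv^k\bigr)}{v(a)^k}.
\]

\begin{claim}\label{claim:jump}
Up to scaling, $v_{\theta'}^+\to v_\theta^+$ as $\theta'\downarrow\theta$, and $v_{\theta'}^+\to v_\theta^-$ as $\theta'\uparrow\theta$.
\end{claim}

\begin{poc}
Rotate so that $\theta=0$, and hence $a=0$. We first show that
\begin{equation}\label{eq:slope}
 v\prec w\quad\Longrightarrow\quad\partial_aQ(0,w)<\partial_aQ(0,v).
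\end{equation}
Normalize $v=\prod(1+\xi_jx)$ and $w=\prod(1+\eta_jx)$, with both lists increasing. Then $\xi_j=-\cot\rho_j(0,v)$ and $\eta_j=-\cot\rho_j(0,w)$. Since $v\prec w$ and the two forms interlace,
\[
 \xi_1\le\eta_1\le\xi_2\le\cdots\le\xi_{n-1}\le\eta_{n-1}.
\]
In particular, $\delta=w'(0)-v'(0)=\sum(\eta_j-\xi_j)$ is positive. Let $D=(w^k-v^k)/x$, so that $D(0)=k\delta$. With $M\ge0$ and $\Lambda$ as in~\eqref{eq:Lambda}, we compute
\[
 \partial_aQ(0,w)-\partial_aQ(0,v)=-kL(x^kD)-kM\delta=-k\Lambda(D)-k(k+1)M\delta.
\]
Lemma~\ref{lem:sweep} gives $\Lambda(D)>0$, which proves~\eqref{eq:slope}.

Now let $a_i\to0$, let $u_i$ minimize $Q(a_i,\cdot)$, and suppose that $u_i\to u\ne0$. By Claim~\ref{claim:compact}, $u$ is $0$-minimal. For any $0$-minimal $w$ and all large $i$, we have $Q(a_i,u_i)\le Q(a_i,w)$ and $Q(0,u_i)\ge Q(0,w)$. Hence
\[
 Q(a_i,u_i)-Q(0,u_i)\le Q(a_i,w)-Q(0,w).
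\]
If all $a_i>0$, divide by $a_i$ and pass to the limit to obtain $\partial_aQ(0,u)\le\partial_aQ(0,w)$. By~\eqref{eq:slope}, $u$ is then proportional to $v_0^+$. If all $a_i<0$, the inequality is reversed, and $u$ is proportional to $v_0^-$. The claim follows by compactness of projective space.
\end{poc}

Put $R_j(\theta)=\rho_j(\theta,v_\theta^+)$.

\begin{claim}\label{claim:smooth}
Outside a set of $\theta$ which is finite modulo $\pi$, each $R_j$ is differentiable and $R_j'>0$.
\end{claim}

\begin{poc}
The projective class of $v_\theta^+$ is a semialgebraic function of $\tan\theta$. It is therefore $C^1$ outside a finite set \cite[Chapter 7]{vdD98}. We also discard those $\theta$ for which the minimum of~\eqref{eq:quotient} is zero. These correspond to roots of nonzero elements of $Z(L)$, so there are finitely many of them modulo $\pi$.

Near a remaining value, let $r_1(a),\ldots,r_{n-1}(a)$ be the roots of $v_\theta^+$, which we may take to be finite. They are distinct, different from $a$, and $C^1$ in $a$. Take $r_0=a$ in~\eqref{eq:E}, and put
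\[
 N=\prod_{j=1}^{n-1}(r_j-a)^k,\qquad \Gamma_j=E_j-\frac{kE}{r_j-a}\quad(1\le j\le n-1).
\]
As functions of the independent variables $a,r_1,\ldots,r_{n-1}$, we have $Q=E/N$ and $\partial_jQ=\Gamma_j/N$. At the minimizer, it follows that
\[
 E>0,\qquad\Gamma_j=0,\qquad\partial_j\Gamma_j\ge0.
\]
We compute the other derivatives of $\Gamma_j$ at this point from~\eqref{eq:EPD}. For $i\ne0,j$,
\[
 \partial_i\Gamma_j=E_{ij}-\frac{kE_i}{r_j-a}
 =\frac{k^2E}{(r_i-a)(r_j-a)}-\frac{k^2E}{(r_i-a)(r_j-a)}=0,
\]
while
\[
 \partial_a\Gamma_j=-\frac{k(E_j-E_0)}{r_j-a}-\frac{kE_0}{r_j-a}-\frac{kE}{(r_j-a)^2}
 =-\frac{k(k+1)E}{(r_j-a)^2}.
\]
Differentiating $\Gamma_j=0$ along the curve of minimizers, we find
\[
 \partial_j\Gamma_j\cdot r_j'(a)=\frac{k(k+1)E}{(r_j-a)^2}>0.
\]
Since $\partial_j\Gamma_j\ge0$, this gives $r_j'(a)>0$.
\end{poc}

By Claim~\ref{claim:jump}, $R_j$ is right continuous, and its left limit at $\theta$ is $\rho_j(\theta,v_\theta^-)\le R_j(\theta)$. Together with Claim~\ref{claim:smooth}, this shows that $R_j$ is nondecreasing on $\R$. For $\theta<\theta'$ and $v,w$ as in the proposition, we conclude that
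\[
 \rho_j(\theta,v)\le R_j(\theta)\le\lim_{t\uparrow\theta'}R_j(t)=\rho_j(\theta',v_{\theta'}^-)\le\rho_j(\theta',w).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:faces}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite}, only interlacing remains. We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$, Section~\ref{sec:monotone} and the induction hypothesis give Proposition~\ref{prop:monotone} in degree $n$.

Let $f,g\in Z(L)$ be linearly independent. List the solutions of $f(p_\theta)=0$ in increasing order as $(\alpha_i)_{i\in\mathbb Z}$, so that $\alpha_{i+n}=\alpha_i+\pi$. Define $(\beta_i)$ in the same way for $g$. Some root of $g$ is not a root of $f$, so we may number the sequences with
\[
 \alpha_0<\beta_0<\alpha_1.
\]
The form $f/\ell_{\alpha_i}$ does not vanish at $p_{\alpha_i}$, and its quotient~\eqref{eq:quotient} is zero. It is therefore $\alpha_i$-minimal, and
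\[
 \rho_j(\alpha_i,f/\ell_{\alpha_i})=\alpha_{i+j}.
\]
The same holds for $g$. Applying Proposition~\ref{prop:monotone} at $\alpha_0$, $\beta_0$, and $\alpha_1$, we obtain
\[
 \alpha_j\le\beta_j\le\alpha_{j+1}\qquad(1\le j\le n-1).
\]
Thus $f$ and $g$ interlace.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
The cones of type (1) are faces by~\eqref{eq:divide}. For the classification we use induction on $n$, the case $n=0$ being clear. A proper face $\mathcal F$ lies in $\ker L$ for some nonzero positive functional $L$. It is then a face of $W_{n,k}\cap\ker L$, which is generated by $\{f^k:f\in Z(L)\}$.

If $L$ is not elementary, this cone is of type (2) by Theorem~\ref{thm:main}, and so are its nonzero faces. If $L$ is elementary, this cone equals $h^kW_{n-d,k}$, with $h$ real-rooted of degree $d\ge1$. In that case the induction hypothesis applies, and $\mathcal F$ contains no positive definite form.
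\end{proof}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:rep}}\label{sec:applications}

\subsection{Sums of two powers}

We begin by constructing positive functionals with prescribed zeros.

\begin{lem}\label{lem:pencil}
Let $n\ge1$, and let $A,B\in V_n$ be coprime interlacing forms. There is a positive functional $L$ on $V_{kn}$ such that $Z(L)$ consists of the scalar multiples of
\[
 A\cos\frac{2\pi j}{k}+B\sin\frac{2\pi j}{k}\qquad(0\le j<k/2).
\]
\end{lem}

\begin{proof}
Put $P=A+iB$ and $P^*=A-iB$. These polynomials have degree $n$ and no real zeros. Every nonzero real combination of $A$ and $B$ is real-rooted, so $A/B$ maps the upper half-plane into one of the two open half-planes. After replacing $x$ by $-x$ if necessary, all zeros of $P$ therefore lie in the lower half-plane.

Let $z_0$ be a zero of $P^*$, and let $\omega$ be the harmonic measure of the upper half-plane at $z_0$. The function $\Theta=P^*/P$ is bounded and holomorphic there, vanishes at $z_0$, and has modulus one on $\R$. Define
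\[
 L(F)=\int_\R\frac{F}{|P|^k}\,d\omega-\binom{k}{k/2}\re\frac{F(z_0)}{P(z_0)^k}.
\]

Fix $u\in V_n$, and put $\psi=u/P$ and $c=\psi(z_0)$. On $\R$ we have $\overline\psi=\psi/\Theta$. The Poisson formula and complex conjugation show that, for $m\in\mathbb Z$,
\begin{equation}\label{eq:moments}
 \int_\R\psi\,\Theta^m\,d\omega=
 \begin{cases}c,&m=0,\\ \overline c,&m=-1,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
Let $u_0=cP+\overline cP^*\in V_n$. Since $|P|^k=P^k\Theta^{k/2}$ on $\R$, equation~\eqref{eq:moments} gives
\[
 \int_\R\frac{u\,u_0^{k-1}}{|P|^k}\,d\omega
 =\int_\R\psi\,(c+\overline c\,\Theta)^{k-1}\Theta^{-k/2}\,d\omega=\binom{k}{k/2}|c|^k.
\]
The same formula holds with $u_0$ in place of $u$, because $u_0(z_0)/P(z_0)=c$. Integrating the inequality $u^k\ge u_0^k+ku_0^{k-1}(u-u_0)$, we deduce that
\[
 L(u^k)\ge\binom{k}{k/2}\bigl(|c|^k-\re c^k\bigr)\ge0.
\]
By strict convexity, $L(u^k)=0$ exactly when $u=u_0$ and $c^k\ge0$. As $u_0=2(A\re c-B\operatorname{Im}c)$, these are the stated zeros.
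\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume (1). By~\eqref{eq:divide}, we may remove the greatest common divisor of $f$ and $g$. Since $k\ge4$, we can choose a basis $A,B$ of their span with
\[
 f=A,\qquad g=A\cos\frac{2\pi}{k}+B\sin\frac{2\pi}{k}.
\]
By Lemma~\ref{lem:pencil}, every form in a representation of $f^k+g^k$ is a scalar multiple of one of the $k/2$ forms listed there. The $k$-th powers of these forms are linearly independent, by a Vandermonde determinant and the fact that $A/B$ is nonconstant. So only multiples of $f$ and $g$ occur, which is (2).

Assume (2), and let $G,G'\in W_{n,k}$ satisfy $G+G'=sf^k+tg^k$ with $s,t\ge0$. Then
\[
 G+G'+(t+1)f^k+(s+1)g^k=(s+t+1)(f^k+g^k).
\]
Hence $G$ and $G'$ lie in the cone generated by $f^k$ and $g^k$, which is (3).

Assume (3). A face of type (1) in Corollary~\ref{cor:faces} has dimension $km+1\ne2$. So the face in question is of type (2). Its extreme rays are spanned by $f^k$ and $g^k$, and hence $f$ and $g$ are scalar multiples of two of its interlacing generators. This is (1).
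\end{proof}

\subsection{Interlacing representations}

To treat interior points, we approximate by boundary points in the next degree.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $F\in W_{n,k}$. Put $N=k(n+1)$ and $H=x^{N-2}y^2$, and fix an interior point $G$ of $W_{n+1,k}$. The form $G$ is positive definite. For $\lambda>0$, the form $y^kF+\lambda H$ vanishes to order exactly $2$ at $(1:0)$. Since $k\ge4$, it does not belong to $W_{n+1,k}$.

For $\varepsilon>0$, set
\[
 \lambda_\varepsilon=\sup\{\lambda\ge0: y^kF+\varepsilon G+\lambda H\in W_{n+1,k}\}.
\]
The cone is closed and convex, so $\lambda_\varepsilon\to0$ as $\varepsilon\to0$. For small $\varepsilon$, the form
\[
 F_\varepsilon=y^kF+\varepsilon G+\lambda_\varepsilon H
\]
is a positive definite boundary point of $W_{n+1,k}$. By Corollary~\ref{cor:faces} and Carath\'eodory's theorem,
\[
 F_\varepsilon=\sum_{i=0}^Ng_{i,\varepsilon}^k,
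\]
where the nonzero $g_{i,\varepsilon}$ are real-rooted and interlace pairwise.

The $g_{i,\varepsilon}$ remain bounded as $\varepsilon\to0$. Passing to a subsequence, we obtain $y^kF=\sum g_i^k$, and the nonzero $g_i$ are still real-rooted and interlace pairwise. By~\eqref{eq:divide}, we have $g_i=yf_i$ with $f_i\in V_n$. Then $F=\sum f_i^k$, and the nonzero $f_i$ interlace pairwise by Section~\ref{subsec:basic}. Carath\'eodory's theorem reduces the number of terms to at most $kn+1$.
\end{proof}

\end{document}
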